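\documentclass{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Alg}{\overline{\mathbb Q}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Asymptotic and exact product formulas for\\ successive vertex orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
An ordering of the vertices of a graph is \emph{successive} if all of its initial segments induce connected subgraphs. Fang, Huang, Pach, Tardos, and Zuo expressed the proportion of such orderings in a fully regular graph as an alternating sum. We evaluate this sum. For all fully regular graphs whose induced stars have bounded size, we give an infinite product formula that is correct up to a factor $1+o(1)$. For arbitrary fully regular graphs of density $\delta\to0$, we find the logarithm of the proportion asymptotically, and we deduce the sharp upper bound $\exp(-(\pi^2/6-o(1))/\delta)$.

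The same authors asked for exact product formulas for the line graphs of complete and complete $d$-partite $d$-uniform hypergraphs with $d>3$. We show that for every such $d$, no finite product formula with polynomial factors exists in either case.
\end{abstract}

\section{Introduction}

Suppose that the cells of a $d$-dimensional $n\times\dots\times n$ array are marked one at a time, and that every cell after the first has to agree in at least one coordinate with a cell marked earlier. How many markings are there? For $d=2$ and $d=3$, the answer is a product of simple factors. We shall see that there is no such answer for any $d\ge4$, although a certain \emph{infinite} product is asymptotically correct for every $d$.
\smallskip

This is a question about graphs. Call an ordering of $V(G)$ \emph{successive} if each of its initial segments induces a connected subgraph of $G$. Write $\sigma(G)$ for the number of these orderings, $\sigma'(G)=\sigma(G)/|V(G)|!$ for their proportion, $\alpha$ for the independence number of $G$, and $N[v]$ for the closed neighborhood of a vertex $v$.

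\begin{definition}
A graph is \emph{fully regular}, with \emph{parameters} $a_0,\dots,a_\alpha$, if for every independent set $I$, exactly $a_{|I|}$ vertices lie outside $\bigcup_{v\in I}N[v]$.
\end{definition}

\begin{theorem}[Fang, Huang, Pach, Tardos, Zuo \cite{FHPTZ}]\label{old}
Every fully regular graph satisfies
$$\sigma'(G)=\sum_{i=0}^{\alpha-1}\prod_{j=1}^i\frac{-a_j}{a_0-a_j}.$$
\end{theorem}

The basic examples are the line graph of the complete $d$-uniform hypergraph $K_n^{(d)}$, with $a_i=\binom{n-di}d$, and the line graph of the complete $d$-partite $d$-uniform hypergraph $K_{n,\dots,n}$, with $a_i=(n-i)^d$. The second one describes our array.

For $d=2$, product formulas were given by Stanley \cite{Stanley} and by Gao and Peng \cite{GaoPeng}; the bipartite case is also contained in work of Berikkyzy et al.\ \cite{forest}. For $d=3$, the 3-partite case was settled in \cite{FHPTZ}, and two further formulas conjectured there, including the one for $K_n^{(3)}$, were proved by Ho \cite{Ho}. The case $d>3$ was posed as a problem in \cite[Section 5.C]{FHPTZ}. In another direction, Agrawal, Erturk, and Louis \cite{AEL} extended Theorem~\ref{old} to all connected graphs, as an alternating sum over independent sets. Arenas, Schild, and Subercaseaux \cite{ASS} showed that the general counting problem is \#P-hard.
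\smallskip

The sum in Theorem~\ref{old} does not reveal the size of $\sigma'(G)$: its first term is $1$, while its value is typically exponentially small. Our aim is to determine this size.

From now on, $G$ is a connected fully regular graph with $\alpha\ge2$. (In the excluded cases, $\sigma'(G)$ is $0$ or $1$.) Its \emph{density} is $\delta=|N[v]|/|V(G)|=1-a_1/a_0$. Let $Q$ be the polynomial of degree at most $\alpha$ with
$$Q(\alpha-i)=a_i/a_0\qquad(0\le i\le\alpha).$$
The same equation defines $a_i$ for \emph{negative} $i$. We will see that the degree of $Q$ is the largest $k$ for which $G$ has an induced star $K_{1,k}$, so it is at least $2$, and that there is a unique $L>\alpha$ with $Q(L)=L$. Put
$$\Pi=\prod_{j=1}^\infty\Bigl(1-\frac{a_0}{a_{-j}}\Bigr).$$
The following theorem is proved in Section~\ref{sec3}.

\begin{theorem}\label{main}
Fix $d\ge2$, and consider connected fully regular graphs $G$ with no induced $K_{1,d+1}$ and with $\alpha\to\infty$.

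{\bf (i)} We have $\sigma'(G)=\Theta(\delta L\Pi)$, with constants depending only on $d$.

{\bf (ii)} Every sequence of such graphs has a subsequence along which the polynomials $Q(Lz)/(Lz)$ converge. If they converge to $r(z)$, then
$$\sigma'(G)=(\kappa(r)+o(1))\,\delta L\Pi,$$
where $\kappa(r)>0$ is given by the integral \eqref{kappa} below. If $r(z)=z^D$, then $\kappa(r)=D^{-1/D}/\Gamma(1/D)$.
\end{theorem}

In the two basic examples, $\delta\sim d/\alpha$, $L\sim\alpha^{d/(d-1)}$, and $r(z)=z^{d-1}$. This gives

\begin{corollary}\label{cor}
Fix $d\ge2$, and let $G$ be the line graph of $K_n^{(d)}$ or of $K_{n,\dots,n}$. As $n\to\infty$,
$$\sigma'(G)\sim\frac{d}{\Gamma(\frac1{d-1})}\Bigl(\frac{\alpha}{d-1}\Bigr)^{1/(d-1)}\prod_{j=1}^\infty\Bigl(1-\frac{a_0}{a_{-j}}\Bigr).$$
Here $\alpha=\lfloor n/d\rfloor$, $a_{-j}=\binom{n+dj}d$ in the first case, and $\alpha=n$, $a_{-j}=(n+j)^d$ in the second.
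\end{corollary}

For the $3\times3\times3\times3$ array, the right-hand side is about $0.755$, and the true value is $246/325\approx0.757$.
\smallskip

On the logarithmic scale, no assumption on stars is needed. Fix a maximum independent set $I$, let $v$ be a uniformly random vertex, and put
$$K=|N[v]\cap I|,\qquad\varphi(s)=\E\,s^K.$$
The distribution of $K$ depends only on the parameters of $G$. In Section~\ref{sec4}, we prove

\begin{theorem}\label{all}
For every sequence of connected fully regular graphs with $\delta\to0$,
$$\log\sigma'(G)\sim\alpha\int_1^\infty\log\Bigl(1-\frac1{\varphi(s)}\Bigr)\,ds.$$
Moreover, $\sigma'(G)\le\exp\bigl(-(\pi^2/6-o(1))/\delta\bigr)$, and the constant $\pi^2/6$ is best possible.
\end{theorem}

Finally, we return to exact formulas.

\begin{definition}\label{def}
A sequence $F(n)$ has a \emph{product formula} on an infinite arithmetic progression if, for all large $n$ in the progression,
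$$F(n)=\prod_{i=1}^t\Bigl(\prod_{j=1}^{N_i(n)}f_i(n,j)\Bigr)^{\pm1}.$$
Here $t$ and the signs are fixed, $f_i$ and $N_i$ are fixed polynomials with rational coefficients, the values $N_i(n)$ are non-negative integers, and no factor is zero.
\end{definition}

This allows powers, factorials, and binomial coefficients. Since we may pass to a progression, it also allows limits such as $\lfloor n/2\rfloor$ and conditions such as $3\nmid j$. In particular, it covers the known formulas for $d\le3$. The rest of the next theorem is established in Section~\ref{sec5}.

\begin{theorem}\label{none}
Let $d\ge2$, and let $G_n$ be the line graph of $K_n^{(d)}$. The sequence $\sigma(G_n)$ has a product formula on some infinite arithmetic progression if and only if $d\le3$. The same holds for the line graph of the complete $d$-partite $d$-uniform hypergraph $K_{n,\dots,n}$.
\end{theorem}

\section{A recurrence without cancellation}\label{sec2}

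Write $(y)_k=y(y-1)\cdots(y-k+1)$, and let
$$p_k=\PP(K=k),\qquad\tau=\E K=\alpha\delta,\qquad\eps=\tau-1.$$
The random set $T=N[v]\cap I$ is never empty, and $\PP(T\subseteq S)=a_{\alpha-|S|}/a_0$ for every $S\subseteq I$. By M\"obius inversion, $\PP(T=S)$ depends only on $|S|$ and the parameters. Consequently,
\begin{equation}\label{Q}
Q(y)=\sum_{k\ge1}p_k\frac{(y)_k}{(\alpha)_k}.
\end{equation}
As $a_i>0$ for $i<\alpha$, every independent set extends to a maximum one. Thus, every independent $k$-set is contained in $N[v]$ for exactly $a_0\E(K)_k/(\alpha)_k$ vertices $v$. This proves our claim about the degree of $Q$, and it shows that $\eps>0$. The polynomial
$$R(y)=Q(y)/y$$
increases from $1/\alpha$ to infinity on $[\alpha,\infty)$, so $L$ is well defined.

The distribution of $K$ is not arbitrary. We need the following restrictions.

\begin{lemma}\label{moments}
{\bf (i)} If $k\delta<1$, then $\E(K)_k\le\tau^k/(1-k\delta)^k$.

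{\bf (ii)} If $\eps\le1/2$, then $\E(K)_k\le2k(4\eps)^{k-1}$ for all $k\ge1$.
\end{lemma}

\begin{proof}
We may assume $k\le\alpha$. There are $a_0\cdots a_{k-1}$ ordered independent $k$-tuples in $G$. Hence, the average number of them in $N[v]$ is
$$a_0\cdots a_{k-1}\,\E(K)_k/(\alpha)_k.$$
This number is at most $(\delta a_0)^k$, and $a_j\ge(1-j\delta)a_0$. Part (i) follows.

For (ii), take a maximum independent set $I\ni v$. The vertices $w$ with $N[w]\cap I=\{v\}$ form a clique, since two non-adjacent ones could replace $v$ in $I$. The number of other vertices in $N[v]$ is $(a_0/\alpha)\sum_{i\ge2}ip_i\le2\eps a_0/\alpha$. So $N[v]$ contains at most $k\delta a_0(2\eps a_0/\alpha)^{k-1}$ ordered independent $k$-tuples, and
$$\E(K)_k\le k\tau(2\eps)^{k-1}\prod_{j=1}^{k-1}\frac{(\alpha-j)a_0}{\alpha a_j}.$$
By \eqref{Q}, each factor of the last product is at most $1/p_1\le2$.
\end{proof}

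Next, we regard the alternating sum as a sum of residues, as in the classical method of N\"orlund and Rice (see \cite{FS}). Define the meromorphic functions
$$\Phi(y)=\prod_{j=0}^\infty\Bigl(1-\frac1{Q(y+j)}\Bigr)^{-1},\quad f_m(y)=\frac{(y)_m\Phi(y)}{Q(y)},\quad g_m(y)=(y-1)_m\Phi(y).$$
At the positive integers, $Q$ is positive, and it equals $1$ only at $\alpha$, where $Q'(\alpha)>0$. Thus, $\Phi$ has simple poles at $1,\dots,\alpha$ and is regular at $\alpha+1$. For $m\ge1$, set
$$H_m=\sum_{y=1}^\alpha\Res_yf_m,\qquad c_j(m)=\frac{m\,\Delta^jR(m)}{j!},$$
where $\Delta$ is the forward difference operator. Explicitly,
\begin{equation}\label{c}
c_j(m)=m\sum_{k>j}\frac{p_k}{(\alpha)_k}\binom{k-1}j(m-1)_{k-1-j}\ge0,\qquad c_0(m)=Q(m).
\end{equation}

\begin{lemma}\label{rec}
We have $H_m=0$ for $m>\alpha$, and
\begin{align}
\sigma'(G)&=Q'(\alpha)\,\Pi\,H_1=\alpha!\,H_1/H_\alpha,\label{sigma}\\
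(1-Q(m))H_m&=\sum_{j\ge1}c_j(m)H_{m+j}\qquad(1\le m<\alpha).\label{H}
\end{align}
\end{lemma}

\begin{proof}
The first assertion is clear. We have $\Res_\alpha\Phi=1/(Q'(\alpha)\Pi)$ and $H_\alpha=\alpha!\Res_\alpha\Phi$. The relation $\Phi(y)/Q(y)=\Phi(y)-\Phi(y+1)$ gives
$$H_1=\sum_{y=1}^\alpha\Res_y\Phi,\qquad\Res_{\alpha-i}\Phi=\Res_\alpha\Phi\cdot\prod_{j=1}^i\frac{-a_j}{a_0-a_j}.$$
So \eqref{sigma} follows from Theorem~\ref{old}. By Newton's interpolation formula,
$$\sum_{j\ge0}c_j(m)(y)_{m+j}=m(y)_mR(y)=\bigl((y)_m-(y-1)_m\bigr)Q(y).$$
Multiplying by $\Phi(y)/Q(y)$ and subtracting $f_m(y)$, we get
\begin{equation}\label{tele}
\sum_{j\ge0}c_j(m)f_{m+j}(y)-f_m(y)=g_m(y+1)-g_m(y).
\end{equation}
Add up the residues at $1,\dots,\alpha$. On the right they cancel, because $g_m$ is regular at $1$ and at $\alpha+1$. This proves \eqref{H}.
\end{proof}

\section{Graphs without large induced stars\\--Proof of Theorem~\ref{main}}\label{sec3}

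By \eqref{tele}, integrals of the $f_m$ along short segments satisfy \eqref{H} up to boundary terms. Since \eqref{H} has non-negative coefficients, these approximate solutions stay close to the true one. It then remains to examine the two ends of the range of $m$.

Unless stated otherwise, constants in this section depend only on $d$, and $\alpha$ is large. Put $S=1/R$. For $1\le m<\alpha$, let $Y=Y_m>\alpha$ be the solution of $S(Y)=m$, and let
$$\lambda=\lambda_m=Y-m,\qquad\Lambda=\Lambda_m=\lambda|S'(Y)|,\qquad A_m=\frac{\lambda f_m(Y)}{\sqrt{2\pi\Lambda}}>0.$$
Both $R$ and $R'$ are non-negative combinations of products of fewer than $d$ factors $y-i$ with $1\le i<d$. Hence, $0<-S'=O(1)$ on $[\alpha,\infty)$, and for complex $y$ with $|y-Y|/Y$ small,
\begin{equation}\label{slow}
S(y)/S(Y),\ \ S'(y)/S'(Y)=1+O(|y-Y|/Y).
\end{equation}
In particular, $\Lambda=O(\lambda)$ and $\alpha-m=S(\alpha)-S(Y)=O(Y-\alpha)$, so $\lambda\asymp Y-\alpha$. As $R(\alpha+z)$ has non-negative coefficients, $(Y-\alpha)R'(Y)\asymp R(Y)-R(\alpha)$. Therefore,
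\begin{equation}\label{Lambda}
\Lambda\asymp m^2\Bigl(\frac1m-\frac1\alpha\Bigr)\asymp\min(m,\alpha-m).
\end{equation}

\begin{lemma}\label{middle}
There is a constant $c'>0$ with the following property. Whenever $\min(m,\alpha-m)$ is large enough, one can define real numbers $\widehat H_m=A_m(1+O(\Lambda^{-1/2}))$ so that
$$(1-Q(m))\widehat H_m=\bigl(1+O(e^{-c'\Lambda})\bigr)\sum_{j=1}^{d-1}c_j(m)\widehat H_{m+j}.$$
\end{lemma}

\begin{proof}
Let $y=Y+\lambda\zeta$ with $|\zeta|\le3c$, where $c$ is a small constant. The polynomials $Q(\alpha+z)$ and $Q(\alpha+z)-1$ have non-negative coefficients, so they have no zeros $z\neq0$ with $|\arg z|<\pi/d$. Thus, $y+j$ is at distance $\Omega(\lambda+j)$ from the zeros of $Q$ and $Q-1$. Differentiating the product that defines $g_m$, we obtain $(\log g_m)''(y)=O(1/\lambda)$. By \eqref{slow},
\begin{equation}\label{ratio}
\frac{g_m(y+1)}{g_m(y)}=1+\frac{m-S(y)}{y-m}=1+\frac\Lambda\lambda\,\zeta\,(1+O(\zeta)).
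\end{equation}
Hence, $(\log g_m)'(y)=(\Lambda/\lambda)\zeta(1+O(\zeta))+O(1/\lambda)$ for $|\zeta|\le2c$. Since $f_m(y)=g_m(y)S(y)/(y-m)$, integration gives
\begin{equation}\label{gauss}
f_m(Y+\lambda\zeta)=f_m(Y)\exp\bigl(\Lambda\zeta^2/2+O(\Lambda|\zeta|^3+|\zeta|)\bigr)\qquad(|\zeta|\le2c).
\end{equation}
Define $\widehat H_m=\frac1{2\pi i}\int f_m(y)\,dy$ along the segment from $Y-ic\lambda$ to $Y+ic\lambda$. It is real by symmetry, and it equals $A_m(1+O(\Lambda^{-1/2}))$ by \eqref{gauss}.

Now integrate \eqref{tele} along this segment. By Cauchy's theorem, the right-hand side reduces to integrals of $g_m$ over two horizontal unit segments at the ends. These are $O(A_me^{-c'\Lambda}/m)$. Note that $m(1-Q(m))\ge m(1-m/\alpha)\ge1/2$, so this error is $O(e^{-c'\Lambda})(1-Q(m))\widehat H_m$.

For $1\le j<d$, \eqref{slow} shows that $Y_{m+j}-Y$ and $\lambda_{m+j}-\lambda$ are $O(\lambda/\Lambda)$. Moving our segment to the one that defines $\widehat H_{m+j}$, and using \eqref{gauss} for $m+j$, we see that the integral of $f_{m+j}$ is $2\pi i\,\widehat H_{m+j}(1+O(e^{-c'\Lambda}))$.
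\end{proof}

\begin{lemma}\label{top}
For fixed $k\ge1$ and $\alpha\to\infty$, we have $H_{\alpha-k}/A_{\alpha-k}=1+O(1/k)+o(1)$, with an implied constant that does not depend on $k$.
\end{lemma}

\begin{proof}
Until the last step, constants may depend on $k$. Note that $0<\eps<d$, and $\eps$ may tend to $0$ arbitrarily fast. By Lemma~\ref{moments}(ii), $p_i=O(\eps^{i-1})$; for $\eps>1/2$ this is trivial. Therefore,
$$R'(\alpha)=\frac\eps{\alpha^2}\bigl(1+O(1/\alpha)\bigr),\qquad R^{(j)}(y)=O(\eps^j/\alpha^{j+1})\quad\hbox{for }y=O(\alpha/\eps).$$
For $m=\alpha-i$ with $1\le i\le k$, we get $c_1(m)\sim\eps/\alpha$, $c_j(m)=O((\eps/\alpha)^j)$, and $1-Q(m)\sim i(1+\eps)/\alpha$. By induction, \eqref{H} yields
\begin{equation}\label{Htop}
H_{\alpha-k}\sim\frac{H_\alpha}{k!}\Bigl(\frac\eps{1+\eps}\Bigr)^k.
\end{equation}

For $0\le z=O(1/\eps)$, the same bounds give $S(\alpha+z)=\alpha-\eps z(1+O(1/\alpha))$ and $S'(\alpha+z)\sim-\eps$. Thus, for $m=\alpha-k$, we have $Y=\alpha+z$ with $z\sim k/\eps$, as well as $\lambda\sim k(1+\eps)/\eps$ and $\Lambda\sim k(1+\eps)$. The function $g_\alpha$ is regular at $\alpha$, and
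$$f_m(Y)=\frac{m\,g_\alpha(\alpha+z)}{z(z+1)\cdots(z+k)},\qquad H_\alpha=\alpha g_\alpha(\alpha).$$
By the first equality in \eqref{ratio}, $g_\alpha(y+1)/g_\alpha(y)=1+\eps+O(\eps/\alpha)$ for $\alpha\le y\le Y$.

To interpolate between integers, let $Q_1(y)=(Q(y)-1)/(y-\alpha)$. Both $Q$ and $Q_1$ have non-negative coefficients as polynomials in $y-d$. So, for $y\ge\alpha$,
$$(\log g_\alpha)''(y)=\sum_{j\ge0}\Bigl(\frac1{(y+j)^2}+\Bigl(\log\frac Q{Q_1}\Bigr)''(y+j)\Bigr)=O(1/\alpha).$$
It follows that $g_\alpha(\alpha+z)\sim g_\alpha(\alpha)(1+\eps)^{k/\eps}$, and
$$A_{\alpha-k}\sim H_\alpha(1+\eps)^{k/\eps}\,\frac{\Gamma(k/\eps)}{\Gamma(k/\eps+k+1)}\cdot\frac1\eps\sqrt{\frac{k(1+\eps)}{2\pi}}.$$
As $k/\eps\ge k/d$, Stirling's formula shows that this is the right-hand side of \eqref{Htop}, multiplied by $1+O(1/k)$.
\end{proof}

We turn to small values of $m$. Since $R(L)=1$ and $L>\alpha$, the numbers $p_kL^{k-1}/(\alpha)_k$ are bounded. So $R(Lz)$ converges along a subsequence. Any limit $r(z)=\sum r_jz^j$ has non-negative coefficients, with $r(0)=0$ and $r(1)=1$. Let $\nu$ be the order of its zero at the origin. Put
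$$u(z)=\int_z^\infty\frac{dt}{t\,r(t)}\qquad(z>0),$$
and continue $u$ analytically to small $z$ with $|\arg z|<\pi$. Let $\gamma$ be the positively oriented boundary of a small sector $\{|z|\le z_0,\ |\arg z|\le2\pi/(3\nu)\}$. Along its sides, $e^u$ vanishes at the origin faster than any power of $z$. Define
\begin{equation}\label{kappa}
\kappa(r)=\frac1{2\pi i}\int_\gamma e^{u(z)}\,dz,\qquad\eta_m=\frac1{2\pi i}\int_\gamma\frac{z^{m-1}e^{u(z)}}{r(z)}\,dz.
\end{equation}
Integrating $(z^me^u)'$ along $\gamma$, we find
\begin{equation}\label{eta}
\eta_1=\kappa(r),\qquad\eta_m=m\sum_{j\ge1}r_j\eta_{m+j}.
\end{equation}
If $r=z^D$, then $u=z^{-D}/D$, and Hankel's formula $1/\Gamma(s)=\frac1{2\pi i}\int e^uu^{-s}\,du$ gives the value of $\kappa$ stated in the theorem.

\begin{lemma}\label{bottom}
All $\eta_m$ are positive. If $R(Lz)\to r(z)$, then for each fixed $m$, the ratio $A_m/(L^m\eta_m)$ has a limit, and this limit tends to $1$ as $m\to\infty$.
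\end{lemma}

\begin{proof}
Let $z_m>0$ satisfy $r(z_m)=1/m$. For fixed $m$, both $Y/L$ and $\lambda/L$ tend to $z_m$, and $\Lambda\to m^2z_mr'(z_m)$. Furthermore, $\log\Phi(Y)\to u(z_m)$, by convergence of Riemann sums; the tails are controlled because $R(Lz)$ grows at least linearly in $z$, uniformly in $\alpha$. Since $Q(Y)=Y/m$, we get
$$\frac{A_m}{L^m}\to\frac{m\,z_m^me^{u(z_m)}}{\sqrt{2\pi m^2z_mr'(z_m)}}.$$
As $m\to\infty$, we have $z_m\to0$ and $m^2z_mr'(z_m)\sim\nu m$.

To estimate $\eta_m$, take $z_0=z_m$; constants may now depend on $r$. On the arc $z=z_me^{i\theta}$,
$$\frac d{d\theta}(m\log z+u(z))=i\Bigl(m-\frac1{r(z)}\Bigr)=im\bigl(1-e^{-i\nu\theta}+O(z_m\theta)\bigr).$$
The real part is $-m(\sin\nu\theta+O(z_m\theta))$. By Laplace's method, the arc contributes $(1+o(1))\,m\,z_m^me^{u(z_m)}/\sqrt{2\pi\nu m}$.

On the sides, the derivative of $\re u$ with respect to $\log|z|$ is $-\re(1/r)\ge1/(3|r|)$. Hence, the sides contribute at most a constant times the value of $|z^me^u|$ at the ends of the arc, which is exponentially smaller. This proves the second assertion, and it shows that $\eta_m>0$ for large $m$. By \eqref{eta}, all $\eta_m$ are positive.
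\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a large integer $M$. For $M\le m\le\alpha-M$, equation \eqref{H} and Lemma~\ref{middle} show that $H_m/\widehat H_m$ is a convex combination of the ratios $H_{m+j}/\widehat H_{m+j}$, $1\le j<d$, up to a factor $1+O(e^{-c'\Lambda_m})$. By \eqref{Lambda}, the sum of these errors is exponentially small in $M$. Starting from Lemma~\ref{top}, we obtain
$$H_m/A_m=1+O(M^{-1/2})+o(1)\qquad(M\le m<M+d).$$

For fixed $m$, we have $Q(m)\to0$ and $c_j(m)L^j\to mr_j$. Thus, the recurrence for $H_m/L^m$ tends to \eqref{eta}. Apply it for $m=M-1,\dots,1$, and use Lemma~\ref{bottom} and the non-negativity of the coefficients. We find that all limit points of $H_1/(L\eta_1)$ are arbitrarily close to $1$ if $M$ is large. Hence, $H_1\sim\kappa(r)L$.

Since $Q'(\alpha)\sim\delta$, part (ii) follows from \eqref{sigma}. By (ii), the ratio $\sigma'(G)/(\delta L\Pi)$ cannot tend to $0$ or to $\infty$ along any sequence. This proves (i).
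\end{proof}

\section{Arbitrary fully regular graphs\\--Proof of Theorem~\ref{all}}\label{sec4}

Draw $K-1$ balls without replacement from an urn of $\alpha-1$ balls, $\alpha-m$ of which are red, and let $J_m$ be the number of red balls drawn. Put $F_m=(\alpha-m)!\,H_m/H_\alpha$. By \eqref{c}, Lemma~\ref{rec} takes the form
\begin{equation}\label{chain}
F_\alpha=1,\qquad F_m=\frac m\alpha\,\E F_{m+J_m},\qquad\sigma'(G)=\alpha F_1=\E F_K.
\end{equation}
If $V_\alpha=1$ and $V_m\ge\frac m\alpha\E V_{m+J_m}$ for $m_0\le m<\alpha$, then $V_m\ge F_m$ in this range, by downward induction. The same holds with both inequalities reversed. As usual in large deviation estimates, we apply this to exponential test functions. We will use the identity
\begin{equation}\label{mgf}
\E(1+t)^{J_m}=\sum_{k=0}^{\alpha-1}t^k\,\E\binom{K-1}k\frac{(\alpha-m)_k}{(\alpha-1)_k}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{all}]
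We have $\alpha\ge1/\delta\to\infty$. Passing to a subsequence, we can assume that $1/\tau\to\rho\in[0,1]$.
\smallskip

\emph{Case 1: $\rho=1$, that is, $\eps\to0$.} By Lemma~\ref{moments}(ii), $p_2\ge\eps-\E(K)_3\ge\eps/2$, and there is an absolute constant $C\ge1$ such that
$$\E(1+t)^{K-1}\le1+C\eps t\qquad(0\le t\le1/\eps).$$
For $t=1/(2C\eps)$, equation \eqref{mgf} gives $\frac m\alpha\E(1+t)^{J_m}\le\frac m\alpha(2-\frac m\alpha)\le1$. Hence, $F_1\le(1+t)^{1-\alpha}$.

In the other direction, $(1-Q(m))F_m\ge\frac m\alpha\,p_2\,\frac{\alpha-m}{\alpha}F_{m+1}$ and $1-Q(m)\le(\alpha-m)\delta\le2(\alpha-m)/\alpha$. So $F_m\ge\frac{m\eps}{4\alpha}F_{m+1}$. Altogether,
$$\log\sigma'(G)=(\alpha-1)\log\eps+O(\alpha).$$
We also have $\varphi(s)\ge s+\eps(s^2-s)/2$ for $s\ge1$, and $\varphi(s)\le s(1+C\eps s)$ for $1\le s\le1/\eps$. Thus, the integral in the theorem is $\log\eps+O(1)$. This proves the asymptotic formula, and it shows that $\delta\log\sigma'(G)\to-\infty$.
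\smallskip

\emph{Case 2: $\rho<1$.} For $2\le w\le1/\delta$, Markov's inequality and Lemma~\ref{moments}(i) with $k=\lfloor w/2\rfloor$ give $\PP(K\ge w\tau)\le(4/w)^{\lfloor w/2\rfloor}$. For $w>1/\delta$, this probability is $0$. Hence, $\E e^{tK/\tau}$ is bounded for every fixed $t$.

Along a further subsequence, $\E(1+z/\tau)^{K-1}$ therefore converges locally uniformly to an entire function $h(z)=1+(1-\rho)z+\cdots$ with non-negative coefficients. Substitute $s=1+z/\tau$. Since $\varphi(s)\ge1+z+\eps z^2/(2\tau)$, dominated convergence gives
$$-\delta\alpha\int_1^\infty\log\Bigl(1-\frac1{\varphi(s)}\Bigr)ds\ \to\ B:=-\int_0^\infty\log\Bigl(1-\frac1{(1+\rho z)h(z)}\Bigr)dz<\infty.$$
By Lemma~\ref{moments}(i), the coefficient of $z^k$ in $(1+\rho z)h(z)$ is at most $1/k!$. So $B\ge-\int_0^\infty\log(1-e^{-z})\,dz=\pi^2/6$. We have to show that $\delta\log\sigma'(G)\to-B$.

For $0<x<1$, define $z(x)>0$ by $xh(z(x))=1$, and put
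$$\theta(x)=\int_0^{z(x)}\frac{dz}{1-x+\rho z}.$$
This function is continuous, it is bounded near $1$, and $\int_0^1\theta=B$ by Fubini's theorem. For a continuous function $\vartheta\ge0$ on $(0,1]$, let
$$V_m=\exp\Bigl(-\frac1\delta\int_{m/\alpha}^1\vartheta\Bigr),\qquad W_m=\frac m\alpha\,\E\frac{V_{m+J_m}}{V_m}.$$
Suppose that $m/\alpha\to x\in(0,1)$. Then $\log(V_{m+J_m}/V_m)$ is $O(K/\tau)$, and its difference from $\vartheta(x)J_m/\tau$ tends to $0$ in probability. By uniform integrability and \eqref{mgf},
\begin{equation}\label{W}
W_m\to x\,h\Bigl((1-x)\frac{e^{\rho\vartheta(x)}-1}\rho\Bigr),
\end{equation}
where the fraction means $\vartheta(x)$ if $\rho=0$. This limit increases strictly with $\vartheta(x)$, and it equals $1$ when $\vartheta(x)=\theta(x)$.

First, let $\vartheta<\theta$ have compact support in $(0,1)$. Then eventually $W_m\le1$ for all $m$. Indeed, this follows from \eqref{W}, except when $m/\alpha\to0$, where $W_m\to0$, and beyond the support, where $W_m=m/\alpha$. Thus,
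$$\sigma'(G)\le\E V_K=O\Bigl(\exp\Bigl(-\frac1\delta\int_0^1\vartheta\Bigr)\Bigr),$$
and $\int\vartheta$ can be taken arbitrarily close to $B$.

For the lower bound, note that $\E J_m\ge\eps(1-m/\alpha)$, $\eps/\tau\to1-\rho>0$, and $\E J_m^2=O(\tau^2)$. By the Paley--Zygmund inequality, there is $c>0$ with $\PP(J_m\ge c\tau)\ge c$ for all $m\le\alpha/2$. Fix a large constant $C$. Choose $\vartheta>\theta$, with integral arbitrarily close to $B$, so that $\vartheta(x)\ge C\log(1/x)$ near $0$ and $\vartheta(x)\ge C$ near $1$. With $x=m/\alpha$, Jensen's inequality gives
$$\log W_m\ge\begin{cases}\log x+C(\eps/\tau)(1-x)&\hbox{if $x$ is near $1$},\\ \log x+c^2C\log(1/(2x))&\hbox{if $x$ is near $0$ and $x\ge c\delta$}.\end{cases}$$
Both expressions are non-negative. Together with \eqref{W}, this shows that eventually $W_m\ge1$ for all $m\ge c\tau$. As $K=J_1+1$, we conclude that
$$\sigma'(G)=\E F_K\ge c\exp\Bigl(-\frac1\delta\int_0^1\vartheta\Bigr),$$
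which completes Case 2.
\smallskip

Finally, for the line graph of the $d$-partite hypergraph $K_{n,\dots,n}$, we have $p_d\to1$ as $n\to\infty$. Here $B=-\int_0^\infty\log(1-(1+z/d)^{-d})\,dz$, which tends to $\pi^2/6$ as $d\to\infty$. So the constant cannot be increased.
\end{proof}

\section{Complete $d$-uniform hypergraphs\\--Proof of Theorem~\ref{none}}\label{sec5}

Let $d\ge4$ and $D=d-1$. We refine Corollary~\ref{cor} to a full asymptotic expansion, and we show that a product formula with this expansion would make $\pi$ algebraic. The sign $\approx$ denotes an asymptotic expansion to all orders, and $\Alg$ is the field of algebraic numbers.

For $K_{n,\dots,n}$, let $P(y)=y^d$. For $K_n^{(d)}$, fix the residue $b=n-d\alpha$, and let $P(y)=\prod_{i=0}^{d-1}(y+(b-i)/d)$. In both cases, $Q=P/x$ with $x=P(\alpha)$. The roots of $P$ are real, at most $1-1/d$, and symmetric about their mean $y_0$. The sum of their squared distances from $y_0$ is
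$$s=0\qquad\hbox{and}\qquad s=\frac{D(D+2)}{12(D+1)},$$
respectively. Put $\ell=(x/D)^{1/D}$.

\begin{lemma}\label{expansion}
There are real constants $\beta_k$ such that
$$H_1\approx\frac\ell{\Gamma(1/D)}\Bigl(1+\sum_{k\ge1}\beta_k\ell^{-k}\Bigr).$$
They satisfy $\beta_1=\beta_{D+1}=0$, $\beta_2\ne0$, and $\beta_3\ne0$.
\end{lemma}

\begin{proof}
Consider the sector $|\arg(y-y_1)|\le\pi/d$ with apex $y_1=1-1/(2d)$. The roots of $P-x$ are asymptotic to $\zeta\alpha$, where $\zeta^d=1$, so $\alpha$ is the only one in the sector. Hence, the poles of $\Phi$ in the sector are exactly $1,\dots,\alpha$. Cut the sector off at radius $\ell$. Then $H_1=\frac1{2\pi i}\oint\Phi$ along its boundary.

Put $\omega(t)=-\log(1-x/P(t))$. If $y$ lies on a side of the sector, the points $y,y+1,\dots$ are bounded away from the roots of $P$ and $P-x$. The function $\re\omega$ is a signed sum of $2d$ functions $\log|t-a|$, each with at most two monotone pieces on a horizontal line. Use this to compare $\sum_j\re\omega(y+j)$ with an integral for $j\le\alpha^2$, and use $\omega'(t)=O(x|t|^{-d-1})$ for larger $j$. We get
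$$\log|\Phi(y)|=\re\int_y^\infty\omega(t)\,dt+O(\log\alpha).$$
The path can be turned onto the ray $t=y_1+\varrho e^{\pm i\pi/d}$. There, $\omega(t)=O(\log\alpha)$ for bounded $\varrho$, and $\omega(t)=-(1+O(1/\varrho))\log(1+x/\varrho^d)$ for large $\varrho$. Consequently, on the part of the contour with $|y|\le\ell\alpha^{-1/(10d)}$, we have $\log|\Phi|\le-c\,\alpha^{D/(10d)}$ for some $c>0$. This part is negligible.

On the rest, write $y=y_0+\frac12+w$ and $v=x/w^D$, so that $v=O(\alpha^{1/10})$. We have $1/P(y_0+t)=t^{-d}(1+s/(2t^2)+O(t^{-4}))$. The midpoint form of the Euler--Maclaurin formula gives
$$\log\Phi(y)\approx\int_w^\infty\omega(y_0+t)\,dt+\frac{\omega'(y_0+w)}{24}+\cdots\approx\frac vD+\sum_{k\ge1}\frac{U_k(v)}{w^k}.$$
Here $U_k$ is a polynomial of degree at most $k+1$ that does not depend on $\alpha$, and
\begin{align*}
U_1&=\frac{v^2}{2(2D+1)},\\
U_2&=\frac{v^3}{3(3D+2)}+\Bigl(\frac s{2(D+2)}-\frac{D+1}{24}\Bigr)v,\\
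U_3&=\frac{v^4}{4(4D+3)}+\Bigl(\frac s{2(2D+3)}-\frac{D+1}{24}\Bigr)v^2.
\end{align*}
Thus, for every $N$,
$$\Phi(y)=e^{v/D}\Bigl(\sum_{k<N}B_k(v)w^{-k}+O\bigl((1+|v|)^{2N}|w|^{-N}\bigr)\Bigr),$$
with polynomials $B_0=1$, $B_1=U_1$, $B_2=U_2+U_1^2/2$, $B_3=U_3+U_1U_2+U_1^3/6$, and so on.

On the arc, $v$ is bounded, and on the sides, $\re v\le-c|v|$. So the error term contributes $O(\ell^{1-N})$ to the integral. In the other terms, we can join the ends of the contour to $w=0$ at negligible cost. By Hankel's formula,
$$I(k,l):=\frac1{2\pi i}\int e^{v/D}v^lw^{-k}\,dw=\frac{D^{l-1}\ell^{1-k}}{\Gamma\bigl(1-l-\frac{k-1}D\bigr)}.$$
This proves that the expansion exists. Since $I(1,2)=0$ and $I(D+1,l)=0$ for all $l\ge0$, we have $\beta_1=\beta_{D+1}=0$.

For $k=2,3$, we have $I(k,0)\neq0$, because $D\ge3$. Also, $I(k,l)/I(k,0)=(-1)^l\prod_{i=0}^{l-1}(Di+k-1)$. Replacing $v^l$ by this number in $B_k$, we find that $\beta_2$ and $\beta_3$ are non-zero multiples of
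$$\frac{D(D+1)(D+2)}{24(2D+1)(3D+2)}-\frac s{2(D+2)}$$
and
$$\frac{D(D+1)(D+2)}{12(2D+1)^2(4D+3)}-\frac s{(2D+1)(2D+3)},$$
respectively. For $s=0$, both are positive. For the other value of $s$, they have the signs of $D^2-2D-2$ and $2D^2-D-2$, so they are again positive.
\end{proof}

Consider expansions $\sum_\rho(u_\rho+u'_\rho\log n)n^\rho$, where the exponents $\rho$ are bounded from above and lie in $\frac1q\mathbb Z$ for some $q$. Call such an expansion \emph{good} if $u_\rho\in\pi\Alg$ for every $\rho\notin\mathbb Z$. Sums, differences, and real parts of good expansions are good.

\begin{lemma}\label{good}
Suppose that $F(n)>0$ has a product formula on an arithmetic progression, and that $\log F(n)$ has an asymptotic expansion of the above form on it. Then this expansion is good.
\end{lemma}

We use the following special case of a theorem of Boshernitzan \cite{Bo}. If $\psi(n)$ is a finite real linear combination of positive powers of $n$ and $\psi\notin\mathbb Q[n]$, then $\psi(n)$ is uniformly distributed modulo $1$ along every arithmetic progression.

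\begin{proof}
We pass to subprogressions whenever convenient. By Puiseux's theorem, each polynomial in Definition~\ref{def} factors as $c(n)\prod_y(j-y(n))$. Here $c\in\mathbb Q[n]$, and the roots $y$ are convergent Laurent series in $t=n^{-1/q}$ with algebraic coefficients, for a suitable $q$. The substitution $t\mapsto e^{2\pi i/q}t$ permutes the roots. An \emph{orbit} will mean an orbit of this substitution. Invariant series contain only integer powers of $n$.

The factor $c(n)^{N(n)}$ contributes only integer powers to $\log F$. So does a root $y\in\mathbb Q[n]$: on a subprogression, $\prod_{j\le N}|j-y|$ is a constant times a product or quotient of values of $\Gamma$ at positive polynomial arguments. For the other roots, write $\prod_{j=1}^N(j-y)=\Gamma(N+1-y)/\Gamma(1-y)$. It remains to study a signed sum of terms $\log|\Gamma(z)|$, where $z$ runs through finitely many orbits of series not in $\mathbb Q[n]$. We discard those $n$ for which some $z(n)$ is a pole of $\Gamma$. Only finitely many of them occur in any subsequence used below.

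For a bounded orbit, $\prod\Gamma(z)$ is an invariant meromorphic function of $t$ near $0$. Its logarithm therefore has a good expansion.

For unbounded $z$, the expansion of $\log|\Gamma(z)|$ is the real part of Stirling's series
$$(z-\tfrac12)\log z-z+\tfrac12\log2\pi+\frac1{12z}-\cdots,$$
with one exception. If $\re z\to-\infty$ while $\im z$ stays bounded, we take $\arg z$ near $\pi$, and the reflection formula supplies the additional term $-\log|1-e^{2\pi iz}|$. The leading coefficients of the members of an orbit differ by roots of unity. So the constant terms of their logarithms differ by rational multiples of $\pi i$. Hence, the sum of Stirling's series over the orbit is an invariant expansion plus a rational combination of the series $\pi i(z-\frac12)$. This sum is good.

We are left with the additional terms. Write $z=z^++z^0$, where $z^+$ consists of the positive powers of $n$; its coefficients are real. Suppose that $z^+\in\mathbb Q[n]$. Then all members of the orbit share $z^+$, and $e^{2\pi iz^+}$ is constant on a subprogression. The product of $1-e^{2\pi iz}$ over the orbit is then a non-zero invariant analytic function of $t$, and its contribution is good.

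The remaining $z^+$ generate a free abelian group modulo $\mathbb Q[n]$. Choose a basis $\psi_1,\dots,\psi_p$, and put $X(n)=(e^{2\pi i\psi_1(n)},\dots,e^{2\pi i\psi_p(n)})$. By Boshernitzan's theorem and Weyl's criterion, $X(n)$ is uniformly distributed on the torus. On a subprogression, the sum of the remaining terms is $U(X(n),t)$, where
$$U(X,t)=\sum_k\pm\log|1-\gamma_k(t)X^{e_k}|,\qquad e_k\in\mathbb Z^p\setminus\{0\},$$
and $\gamma_k$ is a non-zero constant times $e^{2\pi iz_k^0}$. By subtraction, $U(X(n),t)$ has an asymptotic expansion. We must show that it is good.

On the open dense part of the torus where all $1-\gamma_k(0)X^{e_k}\ne0$, we have a locally uniform Taylor series $U=\sum_hT_h(X)t^h$. Let $X(n)$ tend to an arbitrary point of this set. By induction on $h$, we see that each $T_h$ is constant and that our expansion is $\sum_hT_ht^h$. For $h\ge1$, the number $2T_h$ is the coefficient of $t^h$ in
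$$\sum_k\pm\bigl(\log(1-\gamma_k(t)X^{e_k})+\log(1-\overline{\gamma_k}(t)X^{-e_k})\bigr),$$
where the bar conjugates the coefficients. This coefficient is a rational function of $X$, so it is constant off the torus as well. Let $X$ move so that each $X^{e_k}$ tends to $0$ or to $\infty$. The coefficient of $t^h$ in $\log(1-\gamma_k(t)W)$ tends to $0$ as $W\to0$, and to the corresponding coefficient of $2\pi iz_k^0$ as $W\to\infty$. The conjugate terms behave in the same way. Thus, $T_h\in\pi\Alg$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{none}]
For $d\le3$, the formulas are given in \cite{Stanley,GaoPeng,FHPTZ,Ho}. Suppose that $d\ge4$ and that a product formula exists. Dividing by $a_0!$ and passing to a subprogression, we obtain a product formula for $\sigma'(G_n)=Q'(\alpha)\Pi H_1$ in the variable $\alpha$.

The expansions of $\log Q'(\alpha)$ and $\log\ell$ contain only integer powers of $\alpha$. The same holds for $\log\Pi$. Indeed,
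$$\Pi=\prod_{P(a)=0}\Gamma(\alpha+1-a)\Big/\prod_{P(a)=x}\Gamma(\alpha+1-a).$$
The roots of $P-x$ other than $\alpha$ are Laurent series in $1/\alpha$ with leading terms $\zeta\alpha$, where $\zeta^d=1\ne\zeta$, so Stirling's series applies.

By Lemmas~\ref{expansion} and~\ref{good}, the series
$$\log\Bigl(1+\sum_{k\ge2}\beta_k\ell^{-k}\Bigr)=\sum_{k\ge2}\xi_k\ell^{-k}$$
is therefore good when expanded in $\alpha$. Here $\ell^{-k}$ is $D^{k/D}\alpha^{-kd/D}$ times a power series in $1/\alpha$ with rational coefficients and constant term $1$. The exponent $kd/D$ is an integer exactly when $D\mid k$. By induction on $k$, we get $\xi_k\in\pi\Alg$ whenever $D\nmid k$. Moreover, $\xi_2=\beta_2\neq0$ and $\xi_3=\beta_3\neq0$. Exponentiating, we find
$$0=\beta_{D+1}=\sum_{2m_2+3m_3+\dots=D+1}\ \prod_k\frac{\xi_k^{m_k}}{m_k!}.$$

No partition in this sum has a part divisible by $D$, since a part $D$ would leave a remainder of $1$. So a partition with $m$ parts contributes an algebraic multiple of $\pi^m$. Exactly one partition has the largest number of parts, namely $2+\dots+2$ or $2+\dots+2+3$, and its contribution is not zero. Thus, $\pi$ is a root of a non-zero polynomial with algebraic coefficients. This contradicts the transcendence of $\pi$.
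\end{proof}

\section{Comments and open problems}

\noindent{\bf A.} When $Q$ is cubic, an exact product is always available. Write $a_0Q(\alpha-j)=c(\alpha-j)(m-j)(n-j)$ with complex $m$ and $n$, and let $b(j)$ be the polynomial $a_0(1-Q(\alpha-j))/j$. Lemma~4.1 of \cite{FHPTZ} is a polynomial identity in $m$ and $n$, so it remains valid for complex values. It gives
$$\sigma'(G)=\alpha\prod_{j=1}^{\alpha-1}\frac{b(m+j)}{b(j)}$$
for every connected fully regular graph whose largest induced star is $K_{1,3}$.
\smallskip

\noindent{\bf B.} For graphs with unbounded induced stars, we have determined only the logarithm of $\sigma'(G)$ asymptotically. We do not know whether there is a product that gives $\sigma'(G)$ up to an absolute constant factor for all fully regular graphs.
\smallskip

\noindent{\bf C.} The enumeration of shellings and weak shellings of complete hypergraphs, proposed in \cite[Section 5.B]{FHPTZ}, is not settled by our results. The graphs associated with weak shellings are in general not fully regular, so Lemma~\ref{rec} does not apply to them. Is there an analogue of Theorem~\ref{all} that covers these graphs?

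\end{document}
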